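\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bin}{\mathrm{bin}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Quad}{Quad}

\theoremstyle{definition}
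\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Combinatorial Hermitian $K$-theory\\ and binary complexes of bounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grayson presented the higher $K$-groups of an exact category by acyclic binary multicomplexes, and Turner proved a relative version. We give generators and relations for all higher Grothendieck--Witt groups, absolute and relative, with no assumption on the prime $2$. Multicomplexes of side length two suffice once a shortening relation is added, and so these groups commute with infinite products. We also determine what Grayson's original relations present when the side length is bounded by $k\geq 2$. For a ring $R$ and even $k$, the answer is $K_n(R[t_1,\dots,t_n])$, with variables of homological degree $2k-2$. No bound works in all degrees without further relations.
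\end{abstract}

\section*{Introduction}

Hermitian $K$-theory studies modules and vector bundles that carry a symmetric, quadratic or alternating form. An exact category $\N$ with a duality and a notion of form has a Grothendieck--Witt space $GW(\N)$. For a functor $F:\M\to\N$ preserving this structure, one sets
\[ GW_n(\N):=\pi_nGW(\N),\qquad GW_n[F]:=\pi_n\hofib\big(GW(\M)\to GW(\N)\big). \]
These groups include the orthogonal, symplectic and unitary $K$-groups of rings, Karoubi's $U$- and $V$-groups, and Quillen's $K$-groups. The group $GW_0(\N)$ is given by generators and relations. For rings, the next two groups have classical descriptions through unitary groups and their Steinberg groups. To our knowledge, no algebraic description has been available in general.

Much more is known for Quillen's groups. Nenashev presented $K_1$ by binary short exact sequences \cite{Nen98}, and Grayson presented every $K_n$ by acyclic binary multicomplexes \cite{Gra12}. Grayson also proposed a presentation of the relative groups \cite{Gra16}, which Turner proved correct \cite{Tur25}. Kasprowski and Winges used multicomplexes of bounded size to show that $K$-theory commutes with infinite products \cite{KW20}. A motivating question of \cite{KKW20} is which relations must be added to Grayson's when the length of the complexes is bounded. That paper gives sufficient relations for $K_1$, and K\"ock \cite{Koc26} does so for all $K_n$.

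Our main result (Theorem~\ref{thm:main}) is a presentation of $GW_n(\N)$ and $GW_n[F]$ for every $n\geq0$. Write $(B^q)^n\N$ for the category of $n$-dimensional acyclic binary multicomplexes. The absolute case reads
\[ GW_n(\N)\;\cong\;GW_0\big((B^q)^n\N\big)\big/\langle\text{diagonal multicomplexes}\rangle . \]
Grayson's relative construction is not self-dual, so we use a different one. It involves no weak equivalences, and it exhibits the whole homotopy fiber of $F$ as a direct factor of the Grothendieck--Witt space of an explicit exact category (Theorem~\ref{thm:fiber}). We then show that $GW_n(\N)$ is presented by multicomplexes supported on $[-1,1]^n$, with one more type of relation, and that it commutes with infinite products.

Our second result shows that extra relations are unavoidable, already for ordinary $K$-theory, and computes the group that they kill. Let $K_n^k$ be the group defined by Grayson's generators and relations with supports in $[0,k]^n$. For a ring $R$ and even $k\geq2$, Theorem~\ref{thm:bounded} gives
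\[ K_n^k(R)\;\cong\;K_n\big(R[t_1,\dots,t_n]\big),\qquad |t_i|=2k-2, \]
where the polynomial ring is a dg ring with zero differential. There is a similar formula for odd $k$. Thus side length two gives $K_1$ and $K_2$ of every ring, but $K_3^2(\Z)\cong K_3(\Z)\oplus\Z^3$. For every $k$, the map $K_1^k\to K_1$ fails to be injective for vector bundles on some abelian variety.

The paper is organized as follows. Section~1 recalls Schlichting's foundational theorems and introduces our category of binary forms. Section~2 computes its Grothendieck--Witt space. The plan follows \cite{Gra12}, with an algebraic surgery in place of Grayson's mapping cone. Section~3 deduces the presentations. Section~4 shortens the generators and treats products. Section~5, which does not use forms, computes the groups $K_n^k$.

\section{Constructions of Hermitian \texorpdfstring{$K$}{K}-theory}

Throughout, $\M$ and $\N$ are small idempotent complete exact categories. We regard $\N$ as a full subcategory of an abelian category, closed under extensions and kernels of epimorphisms \cite[A.7]{TT90}. A bounded complex is acyclic exactly when it is exact in that abelian category. Hence acyclicity has the two-out-of-three property in short exact sequences, and taking cycles is exact on acyclic complexes. In the categories of diagrams used below, acyclicity can be tested entry by entry.

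An \emph{exact form category} \cite{Sch21} is an exact category with an exact duality $\sharp$, a contravariant functor $Q$ to abelian groups, and natural maps
\[ \Hom(X,X^\sharp)\xrightarrow{\ \tau\ }Q(X)\xrightarrow{\ \rho\ }\Hom(X,X^\sharp). \]
With $\sigma$ denoting transposition, one requires $\tau\sigma=\tau$, $\sigma\rho=\rho$, $\rho\tau=1+\sigma$ and
\[ (f+g)^\bullet\xi=f^\bullet\xi+g^\bullet\xi+\tau(g^\sharp\rho(\xi)f). \]
One also requires $0\to Q(Z)\to Q(Y)\to Q(X)\times\Hom(Y,X^\sharp)$ to be exact for every short exact sequence $X\rightarrowtail Y\twoheadrightarrow Z$. The double dual map $X\to X^{\sharp\sharp}$ is always assumed invertible. By a \emph{form functor} we mean an exact form functor $F$ whose compatibility map $F\sharp\to\sharp F$ is invertible. Symmetric, quadratic and alternating forms on projective modules or vector bundles all fit this framework.

Elements of $Q(X)$ are called forms. A \emph{space} is a pair $(X,\xi)$ with $\rho(\xi)$ invertible, and $\overline X$ denotes $(X,-\xi)$. A \emph{sublagrangian} is an admissible subobject $L$ on which $\xi$ vanishes and which is admissible in $L^\perp$. It is a \emph{Lagrangian} if $L=L^\perp$. Write $H(L)$ for the hyperbolic space on $L\oplus L^\sharp$. The group $GW_0(\N)$ is generated by isometry classes of spaces, with relations
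\begin{equation}\label{eq:GW0}
[X\perp Y]=[X]+[Y],\qquad [X]=[H(L)]\quad\text{for a Lagrangian }L\subset X.
\end{equation}
These imply $[X]=[L^\perp/L]+[H(L)]$ for a sublagrangian $L$, and that $[H(L)]$ depends only on $[L]\in K_0(\N)$.

Let $w\E$ be an exact form category with a class $w$ of weak equivalences preserved by $\sharp$. The category $w\Quad(\E)$ consists of the pairs $(X,\xi)$ with $\rho(\xi)\in w$ and the weak equivalences preserving forms. With $S^e_n=S_{2n+1}$ the edgewise subdivision of Waldhausen's construction, one defines
\[ GW(w\E):=\hofib\big(|w\Quad(S^e_\bullet\E)|\to|wS_\bullet\E|\big). \]
This is an infinite loop space under $\perp$. When $w$ is the class $i$ of isomorphisms we usually omit it, and then $\pi_0$ is the group just described. There are natural forgetful and hyperbolic maps $f:GW\to K$ and $h:K\to GW$. Any exact category $\N$ gives a form category $\mathcal H\N=\N\times\N^{\mathrm{op}}$ with $GW(\mathcal H\N)\simeq K(\N)$. See \cite{Sch10,Sch21,Sch24} for these facts.

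Let $\Gr\N$ be the category of bounded $\Z$-graded objects, with $(N^\sharp)_j=(N_{-j})^\sharp$. A form on $N$ is a symmetric map $\varphi:N\to N^\sharp$ together with $\xi\in Q(N_0)$ such that $\rho(\xi)=\varphi_0$. We use elements as shorthand for matrices of morphisms, and write $\langle x,y\rangle$ for $\varphi$. A differential $d$ of degree $-1$ is \emph{compatible} with the form if
\[ \langle dx,y\rangle=\langle x,dy\rangle,\qquad \xi(dx)=0\quad(x\in N_1). \]
The compatible forms make the category $C\N$ of bounded complexes an exact form category. This is the structure of \cite[Definition~10.2]{Sch24}, with the Koszul signs absorbed into the maps $\varphi_j$. We write $q$ for quasi-isomorphisms, $\gr$ for the underlying graded object and $\chi$ for the Euler characteristic. The full subcategory of objects weakly equivalent to zero is denoted by $\E^w$, so $C^q\N$ consists of the acyclic complexes.

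We use four theorems of Schlichting. They are proved in \cite{Sch10} for symmetric forms and in \cite{Sch24} for general $Q$. Two of them ask for a \emph{symmetric cone}: an exact functorial embedding of each object into an acyclic one, together with the dual functorial cover. In our applications this is the mapping cone of the identity.

\begin{theorem}[Schlichting]\label{thm:S}\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Additivity.)} Let $G$ be a form functor with a natural sublagrangian $L$, both preserving weak equivalences. Then $G_*=(L^\perp/L)_*+hL_*f$ on every $GW_n$.
\item[(b)] \emph{(Fibration.)} Suppose that $w\E$ has a symmetric cone. Let $v\subset w$ be either $i$ or another class with a symmetric cone. Then
\[ GW(v\E^w)\to GW(v\E)\to GW(w\E) \]
is a homotopy fiber sequence. The null-homotopy comes from the contractible space $GW(w\E^w)$.
\item[(c)] \emph{(Cofinality.)} Suppose that $w\E$ has a symmetric cone. Let $\E'$ consist of the objects whose class lies in a given $\sharp$-stable subgroup of $K_0(w\E)$. Then $GW_n(w\E')\to GW_n(w\E)$ is bijective for $n\geq1$ and injective for $n=0$.
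\item[(d)] Inclusion in degree zero induces an equivalence $GW(\N)\simeq GW(qC\N)$.
\end{enumerate}
\end{theorem}

We now introduce the category on which our presentations rest.

\begin{definition}
Let $F:\M\to\N$ be a form functor. An object of $\B_F$ is a quadruple $Y=(M,N,d,d')$, where $M\in\Gr\M$ and $N\in\Gr\N$, and where
\[ \top Y:=(FM\oplus N,\,d),\qquad \bot Y:=(N,\,d') \]
are chain complexes. A morphism is a pair of graded maps $(\alpha,\beta)$ such that $F\alpha\oplus\beta$ commutes with $d$ and $\beta$ commutes with $d'$. Exactness is tested on $M$ and $N$, and the duality is applied to all four entries. A form on $Y$ is a pair of forms $\mu$ on $M$ and $\nu$ on $N$ such that $F\mu\perp\nu$ is compatible with $d$ and $\nu$ is compatible with $d'$.
\end{definition}

Thus $\B_F$ is the fiber product of the exact form categories $\Gr\M\times C\N$ and $C\N$ over $\Gr\N$. Shifts, mapping cones and total complexes are formed for both differentials at once. Let $t$ and $b$ be the classes of morphisms that become quasi-isomorphisms under $\top$ and $\bot$ respectively, and put $q=t\cap b$. Each of these three classes has a symmetric cone. There is a form functor
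\[ \Delta:C\M\times C\N\to\B_F,\qquad \big((M,d_M),(N,d_N)\big)\mapsto(M,\,N,\,Fd_M\oplus d_N,\,d_N). \]
We abbreviate $\Delta(0,X)$ to $\Delta X$. For $\M=0$, the category $\B_F^q$ is Grayson's category $B^q\N$ of acyclic binary complexes.

\section{Binary forms compute the homotopy fiber}

Write $GW[F]$ for the homotopy fiber of $GW(\M)\to GW(\N)$.

\begin{theorem}\label{thm:fiber}
There is a natural homotopy fiber sequence
\[ GW(C^q\M\times C^q\N)\xrightarrow{\ \Delta\ }GW(\B_F^q)\xrightarrow{\ \Phi\ }GW[F], \]
and $\Phi$ has a section up to homotopy. In particular, for every $n\geq0$,
\[ GW_n[F]\cong\coker\big(GW_n(C^q\M\times C^q\N)\to GW_n(\B_F^q)\big). \]
\end{theorem}

\begin{proof}
Put $\B=\B_F$ and $\PP=\M\times\N$, and define $\Theta:\PP\to\N^2$ by $\Theta(M,N)=(FM\oplus N,N)$. Consider the commutative diagram
\[
\begin{tikzcd}
GW(C^q\PP)\arrow[r]\arrow[d,"\Delta"] & GW(iC\PP)\arrow[r,"p"]\arrow[d,"\Delta"] & GW(qC\PP)\arrow[d,"\Theta"]\\
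GW(\B^q)\arrow[r] & GW(i\B)\arrow[r,"{(\top,\bot)}"] & GW(qC\N^2).
\end{tikzcd}
\]
The top row is a fiber sequence by Theorem~\ref{thm:S}(b). So is the bottom row, because Proposition~\ref{prop:both} below identifies $GW(q\B)$ with a union of components of $GW(qC\N^2)$. The null-homotopies are compatible, since both come from factoring through acyclic complexes.

We claim that the middle vertical map is an equivalence. The functor $\gr:\B\to\Gr\PP$ has a section $z$ given by zero differentials. Restrict to objects supported on $[-r,r]$. The naive truncation $Y_{<0}$ is a natural sublagrangian of the identity functor, with orthogonal $Y_{\leq0}$. It is filtered with quotients $\pi_jY$ for $j<0$, where $\pi_jY$ is the part of $Y$ in degree $j$. Additivity for $GW$ and for $K$ gives
\[ \mathrm{id}=(\pi_0)_*+\sum_{j<0}h\,(\pi_j)_*\,f . \]
The same formula holds for $(z\gr)_*$. Letting $r$ grow, we see that $\gr:GW(i\B)\to GW(\Gr\PP)$ is an equivalence. The same argument applies to $\gr:GW(iC\PP)\to GW(\Gr\PP)$, and the claim follows.

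Hence $GW(\B^q)\simeq\hofib(\Theta p)$. We obtain a fiber sequence
\[ GW(C^q\PP)\to GW(\B^q)\to\hofib(\Theta), \]
whose second map is a homotopy base change of $p$. By Theorem~\ref{thm:S}(d), $p$ has a section up to homotopy, and hence so does its base change. Finally, $\Theta$ commutes with the projections to the second factor and induces $F$ on their fibers. Therefore $\hofib(\Theta)\simeq GW[F]$.
\end{proof}

\begin{remark}\label{rem:inj}
Since $p$ is surjective on $\pi_1$, the proof also shows that $\gr:GW_0(C^q\N)\to GW_0(\Gr\N)$ is injective.
\end{remark}

\begin{proposition}\label{prop:both}
The map $(\top,\bot):GW_n(q\B)\to GW_n(qC\N)^2$ is bijective for $n\geq1$ and injective for $n=0$.
\end{proposition}

We prepare the proof with a construction and two lemmas. For a complex $X$ with a form, let $WX$ be the result of algebraic surgery on the diagonal of $X\perp\overline X$. Explicitly,
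\[ (WX)_j=X_{j-1}\oplus X_j\oplus X_j\oplus X_{j+1}, \]
and for $w=(a,x,y,c)$ we put
\begin{align*}
\partial w&=(-da,\ dx+a,\ dy+a,\ -dc+x-y),\\
\langle w,w'\rangle&=\langle x,x'\rangle-\langle y,y'\rangle+\langle a,c'\rangle+\langle c,a'\rangle,\\
\xi(w)&=\xi(x)-\xi(y)+\tau\langle a,c\rangle\qquad(w\text{ of degree }0).
\end{align*}
Then $\partial^2=0$. The terms of $\langle\partial w,w'\rangle$ not involving $d$ are $\langle a,x'-y'\rangle+\langle x-y,a'\rangle$, so $\partial$ is self-adjoint. For $w$ of degree $1$,
\[ \xi(\partial w)=\tau\langle a,d(x-y)\rangle-\tau\langle da,x-y\rangle+\tau\langle da,dc\rangle=0 . \]
The formulas are natural and additive in the form on $X$, so $W$ is a form functor. The subcomplex of elements $(a,x,x,0)$ and its quotient are both cones of identity maps. Hence $WX$ is always acyclic.

As a graded object with form, $WX=X\perp UX$, where $UX$ has coordinates $(a,y,c)$. The summand $UX$ carries the compatible differential $\partial_0=(-d,d,-d)$.

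\begin{lemma}\label{lem:one}
The maps $\top:GW(t\B)\to GW(qC\N)$ and $\bot:GW(b\B)\to GW(qC\N)$ are equivalences.
\end{lemma}

\begin{proof}
The functor $\Delta$ is a section of $\top$, so it suffices to prove that $\top_*$ is injective. For $Y=(M,N,d,d')$ put $X=\top Y$ and
\[ GY:=(M,\ N\perp UX,\ \partial,\ d'\oplus\partial_0). \]
This makes sense because $FM\oplus N\oplus UX$ is the graded object of $WX$. Thus we perform the surgery on the top differential only. The form functor $G:t\B\to t\B$ takes values in $\B^t$, so $G_*=0$.

The coordinate $c$ defines a natural sublagrangian $LY=\Delta X[-1]$. Its orthogonal is given by $a=0$, and $L^\perp Y/LY=Y\perp\Delta\overline X$. By additivity,
\[ 0=\mathrm{id}+(X\mapsto\Delta\overline X)_*\top_*+h\,(X\mapsto\Delta X[-1])_*\,f\,\top_* . \]
Hence $\top_*$ is injective. For $\bot$, take $X=\bot Y$, and use $\partial$ as the bottom differential and $d\oplus\partial_0$ as the top differential.
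\end{proof}

Let $\B'\subset\B$ consist of the objects $Y$ with $\chi(\top Y)\in F(K_0\M)$. This condition is equivalent to $\chi(\bot Y)\in F(K_0\M)$, so $\B^b\subset\B'$.

\begin{lemma}\label{lem:approx}
The map $GW(t\B^b)\to GW(t\B')$ is an equivalence.
\end{lemma}

\begin{proof}
First we show that each $Z\in\B'$ receives a $t$-equivalence from an object of $\B^b$. Choose $M\in\Gr\M$ with $\chi(FM)+\chi(\bot Z)=0$. A graded object with vanishing Euler characteristic underlies an acyclic complex after the graded object of a suitable acyclic complex is added to it \cite[proof of Lemma~5.4]{Gra12}. So there are acyclic complexes $E,E'$ with
\[ FM\oplus\gr(\bot Z\oplus E)\cong\gr E'. \]
These data define $V\in\B^t$ with $\bot V=\bot Z\oplus E$. On the graded object of $Z\oplus V[-1]$, take the direct sum as top differential. As bottom differential, take that of $\cone(\bot Z\to\bot V)[-1]$. The resulting object lies in $\B^b$, and its projection to $Z$ is a $t$-equivalence.

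Next, let $g:A\to Y$ be any morphism with $A\in\B^b$ and $Y\in\B'$. Choose a $t$-equivalence $A''\to\cone(g)[-1]$ with $A''\in\B^b$, and put $A'=\cone(A''\to A)$. The canonical null-homotopy of $A''\to A\to Y$ gives a factorization
\begin{equation}\label{eq:factor}
A\to A'\to Y,\qquad A'\in\B^b,
\end{equation}
of $g$ whose second map is a $t$-equivalence.

We now argue as in the approximation theorem \cite{Wal85}, \cite[Appendix]{Sch06}. Let $\mathcal J_Y$ be the nonempty category of $t$-equivalences $A\to Y$ with $A\in\B^b$. To show that it is contractible, it suffices to contract each diagram $p\mapsto(A_p\to Y)$ indexed by a finite poset. Let $\tilde A\in\B^b$ be the homotopy colimit of the $A_p$, that is, the total complex of $r\mapsto\bigoplus_{p_0<\dots<p_r}A_{p_0}$. Let $\tilde A_p$ be its part with $p_r\leq p$. The augmentations $\tilde A_p\to A_p$ are homotopy equivalences. Factor $\tilde A\to Y$ through $A'$ as in \eqref{eq:factor}. The natural maps $A_p\leftarrow\tilde A_p\to A'$ in $\mathcal J_Y$ contract the diagram.

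By Quillen's Theorem~A, $t\B^b\to t\B'$ is a homotopy equivalence. So is $t\Quad(\B^b)\to t\Quad(\B')$. Indeed, its comma category over $(Y,\xi)$ is again $\mathcal J_Y$, because the form on $A$ has to be the pullback of $\xi$.

Finally, $S_m\B_F=\B_{S_mF}$. This identification respects $t$ and $b$, and it respects $\B'$ because $K_0(S_m\N)\cong K_0(\N)^m$ naturally. The argument therefore applies in every simplicial degree of the two spaces defining $GW$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:both}]
By Theorem~\ref{thm:S}(b) and Lemma~\ref{lem:one},
\[ GW(q\B^b)\to GW(q\B)\xrightarrow{\ \bot\ }GW(qC\N) \]
is a fiber sequence, and $\Delta$ is a section of $\bot$. So $\bot_*$ is surjective with kernel $GW_n(q\B^b)$. On $\B^b$ the classes $q$ and $t$ agree, and the restriction of $\top_*$ to this kernel is
\[ GW_n(t\B^b)\to GW_n(t\B')\to GW_n(t\B)\to GW_n(qC\N). \]
The outer maps are bijective by Lemmas~\ref{lem:approx} and~\ref{lem:one}. By cofinality, the middle map is bijective for $n\geq1$ and injective for $n=0$.
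\end{proof}

\section{Higher Grothendieck--Witt groups}

The categories $C^q\N$, $B^q\N$ and $\B_F^q$ are again idempotent complete exact form categories, so the construction can be iterated. A space in $(B^q)^n\N$ consists of the following data:
\begin{itemize}
\item a bounded $\Z^n$-graded object $N$ with two acyclic differentials $d^j,d'^j$ in each direction $j$, where differentials in different directions commute;
\item a symmetric family of isomorphisms $\varphi_a:N_a\to(N_{-a})^\sharp$ for which all $2n$ differentials are self-adjoint;
\item a form $\xi\in Q(N_0)$ with $\rho(\xi)=\varphi_0$ which pulls back to zero along each differential with target $N_0$.
\end{itemize}
Call the space \emph{diagonal} if $d^j=d'^j$ for some $j$.

\begin{definition}
The group $GW_n^{\bin}(\N)$ is generated by the isometry classes of spaces in $(B^q)^n\N$, subject to the relations
\begin{enumerate}
\item[(1)] $[X\perp Y]=[X]+[Y]$;
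\item[(2)] $[X]=[H(L)]$ if $L$ is a Lagrangian of $X$ in $(B^q)^n\N$;
\item[(3)] $[X]=0$ if $X$ is diagonal.
\end{enumerate}
The group $GW_n^{\bin}[F]$ is the quotient of $GW_n^{\bin}(\B_F^q)$ by the further relation
\begin{enumerate}
\item[(4)] $[\Delta X]=0$ for every space $X$ in $(B^q)^n(C^q\M\times C^q\N)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For every form functor $F:\M\to\N$ and every $n\geq0$, there are natural isomorphisms
\[ GW_n^{\bin}(\N)\cong GW_n(\N),\qquad GW_n^{\bin}[F]\cong GW_n[F]. \]
\end{theorem}

\begin{proof}
The first statement is clear for $n=0$. The homotopy fiber for $0\to\N$ is $\Omega GW(\N)$, so Theorem~\ref{thm:fiber} gives a natural isomorphism
\[ GW_{n+1}(\N)\cong\coker\big(GW_n(C^q\N)\to GW_n(B^q\N)\big). \]
By induction, the right side is the cokernel of $GW_n^{\bin}(C^q\N)\to GW_n^{\bin}(B^q\N)$. This cokernel imposes relation (3) in the last direction, so it is $GW_{n+1}^{\bin}(\N)$. For the second statement, apply the first to both categories in the cokernel of Theorem~\ref{thm:fiber}.
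\end{proof}

\begin{corollary}
Karoubi's higher Witt group $\coker(h:K_n\N\to GW_n\N)$ is the ordinary Witt group of $(B^q)^n\N$ modulo the diagonal spaces.
\end{corollary}

\begin{proof}
Apply naturality to the hyperbolic functor $\mathcal H\N\to\N$, using $B^q\mathcal H\N\simeq\mathcal HB^q\N$.
\end{proof}

\begin{remark}
For the hyperbolic and forgetful functors $\mathcal H\N\rightleftarrows\N$, the theorem presents Karoubi's $U$- and $V$-groups. For $\mathcal H\N$ itself it recovers Grayson's presentation of $K_n(\N)$. For an exact functor $F$ it gives
\[ K_0[F]\cong K_0(\B_F^q)\big/\Delta K_0(C^q\M\times C^q\N), \]
and likewise in higher degrees. In contrast to the presentation of \cite{Gra16,Tur25}, there is no relation for weak equivalences.
\end{remark}

\section{Generators in the style of Nenashev}

A space in $B^q\N$ supported on $[-1,1]$ has the shape $L\rightrightarrows P\rightrightarrows L^\sharp$. It amounts to a space $P$ with two Lagrangian embeddings of the same object $L$. We will construct a form functor
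\[ \sh:B^q\N\to B^q\N \]
whose values are supported on $[-1,1]$. It is a self-dual variant of Grayson's shortening, as used in \cite{KW20,KKW20}. A subscript $j$ means that a functor is applied in direction $j$ of a multicomplex.

Let $G_n(\N)$ be defined like $GW_n^{\bin}(\N)$, using only objects supported on $[-1,1]^n$.

\begin{theorem}\label{thm:short}
The map $G_n(\N)\to GW_n(\N)$ has a natural section. It identifies $GW_n(\N)$ with the quotient of $G_n(\N)$ by the relations
\begin{equation}\label{eq:short}
[N]=[\sh_jN]-[\sh_j\Delta_j\bot_jN],\qquad 1\leq j\leq n.
\end{equation}
\end{theorem}

We first define $\sh$. For a graded object $N$ with a form and $\epsilon\in\{0,1\}$, let $N^\epsilon=\bigoplus_{j\equiv\epsilon\,(2)}N_j$, placed in degree zero. Its form is the sum of the terms $\tau\langle x_j,x_{-j}\rangle$ for $j>0$, together with $\xi(x_0)$ if $\epsilon=0$.

Let $X$ be an acyclic complex with a form. Write $Z_j$ for its cycles, and put $Z^\epsilon=\bigoplus_{j\equiv\epsilon}Z_j$. The rule $(dx,dy):=\langle dx,y\rangle=\langle x,dy\rangle$ defines symmetric pairings between $Z_j$ and $Z_{-j-1}$, hence between $Z^0$ and $Z^1$. They are nondegenerate if $X$ is a space. Define acyclic complexes in degrees $1,0,-1$ by
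\[ P_\epsilon X:=\big(Z^\epsilon\rightarrowtail X^\epsilon\overset{d}{\twoheadrightarrow}Z^{1-\epsilon}\big)\perp\big(Z^{1-\epsilon}\rightarrowtail Z^0\oplus Z^1\twoheadrightarrow Z^\epsilon\big). \]
The outer terms are paired by $(\ ,\ )$, and $Z^0\oplus Z^1$ has the form $\tau(z^0,z^1)$. These forms are compatible with the differentials. Here $\xi$ vanishes on $Z_0$ because $Q(Z_0)\to Q(X_1)$ is injective. We have
\[ \gr P_\epsilon X=X^\epsilon\perp Z(X), \]
where $Z(X)$ has $Z^0\oplus Z^1$ in each of the three degrees and does not depend on $\epsilon$.

Now let $N\in B^q\N$, and put $X=\top N$ and $Y=\bot N$. The complexes $P_0X\perp P_1Y$ and $P_0Y\perp P_1X$ have the same graded object with form, namely
\[ N^0\perp N^1\perp Z(X)\perp Z(Y). \]
We take them as the top and bottom of $\sh N$.

To compute with these objects, let $X$ and $Y$ be any spaces in $C^q\N$ and let $\alpha:\gr X\to\gr Y$ be an isometry. Put
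\[ \{\alpha\}:=[\gr X,\ d_X,\ \alpha^{-1}d_Y\alpha]\in GW_1^{\bin}(\N). \]
This class is additive under $\perp$ and vanishes if $\alpha$ is a chain map. The next lemma is a Hermitian counterpart of the ladder relation of \cite{KKW20}.

\begin{lemma}\label{lem:ladder}
We have $\{\beta\alpha\}=\{\alpha\}+\{\beta\}$. Moreover, every self-isometry $\alpha$ of a graded space has a class $\kappa(\alpha)\in GW_1^{\bin}(\N)$ such that $\kappa(\alpha\perp1)=\kappa(\alpha)$, and $\{\alpha\}=\kappa(\alpha)$ whenever $X=Y$.
\end{lemma}

\begin{proof}
Let $N$ be a graded space with a self-isometry $\alpha$ and compatible differentials $d,d'$, not necessarily acyclic. These induce differentials $\partial,\partial'$ on the graded space $WN$. Let $\tilde\alpha$ act by $\alpha$ on the coordinate $x$ and fix the other coordinates. Then $(WN,\partial,\tilde\alpha^{-1}\partial'\tilde\alpha)$ is a space in $B^q\N$.

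This space has the sublagrangian $W(N_{<0})$, with orthogonal $W(N_{\leq0})$. The sublagrangian is filtered with quotients $W(N_j)$, and no $W(N_j)$ involves $d$ or $d'$. So the class of the space depends only on $(N,\alpha)$, and we call it $\kappa(\alpha)$. It is additive under $\perp$. Taking $d=d'$ shows that $\kappa(1)=0$.

If $d$ and $d'$ are acyclic, we may use instead the sublagrangian given by the coordinate $c$. This gives
\[ \kappa(\alpha)=[N,d,\alpha^{-1}d'\alpha]+[\overline N,d,d']+\big[H\big((N,d,d')[-1]\big)\big]. \]
Subtracting the case $\alpha=1$, we obtain
\begin{equation}\label{eq:ladder}
[N,d,\alpha^{-1}d'\alpha]=[N,d,d']+\kappa(\alpha).
\end{equation}
For $d=d'$ this is the second assertion.

Let $d,d',d''$ be compatible acyclic differentials on $N$. The interchange of the summands of $N\perp N$ commutes with $d\oplus d$, so its class $\kappa$ is zero. By \eqref{eq:ladder},
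\[ [N\perp N,\ d\oplus d',\ d'\oplus d'']=[N\perp N,\ d\oplus d',\ d''\oplus d']. \]
Thus $[N,d,d']+[N,d',d'']=[N,d,d'']$, which is the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We first prove \eqref{eq:short} in $GW_1^{\bin}(\N)$. Let $N$ be a graded object with a form. For $1\leq i\leq j$, consider the complex $N_j\xrightarrow{1}N_j$ in degrees $i,i-1$ and the complex $N_{-j}\xrightarrow{1}N_{-j}$ in degrees $1-i,-i$. Give their sum the form that pairs them by $\langle\ ,\ \rangle$ and vanishes on each. Let $E_\epsilon$ be the orthogonal sum of these complexes over all $i,j$ with $j-i\equiv\epsilon\pmod 2$. There is a natural isometry
\[ N\perp N^1\perp\gr E_1\ \cong\ N^0\perp\gr E_0, \]
because each side has exactly one copy of $N_j$ in every degree from $0$ to $j$.

For an acyclic complex $X$ with $\gr X=N$, add the identity of $Z(X)$ to get
\[ \beta_X:\gr(X\perp P_1X\perp E_1)\to\gr(P_0X\perp E_0). \]
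This construction defines a form functor $C^q\N\to B^q\N$. Hence $\{\beta_X\}$ depends only on $[X]\in GW_0(C^q\N)$. By Remark~\ref{rem:inj}, it depends only on $\gr X$.

Let $N$ now be a space in $B^q\N$ with top $X$ and bottom $Y$. Consider the composite of graded isometries
\begin{align*}
X\perp P_1X\perp E_1\perp P_1Y&\xrightarrow{\ \beta_X\perp1\ }P_0X\perp E_0\perp P_1Y\\
&\xrightarrow{\ \phantom{\beta_X\perp1}\ }P_0Y\perp E_0\perp P_1X\\
&\xrightarrow{\ \beta_Y^{-1}\perp1\ }Y\perp P_1Y\perp E_1\perp P_1X,
\end{align*}
where the middle map is the identification defining $\sh N$. Since $\{\beta_X\}=\{\beta_Y\}$, Lemma~\ref{lem:ladder} shows that the composite has class $[\sh N]$.

On the other hand, the composite is the identity on $\gr N$, $E_1$, $Z(X)$ and $Z(Y)$, and it keeps the two copies of $N^1$ in their positions. On $P_1X\perp P_1Y$ it is therefore the interchange $\varsigma$ of the two copies of $N^1$, followed by the chain map interchanging $P_1X$ and $P_1Y$. We conclude that
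\[ [\sh N]=[N]+\kappa(\varsigma). \]
The last term depends only on $\gr N$. Applying the equation to $\Delta\bot N$ gives $\kappa(\varsigma)=[\sh\Delta\bot N]$, which proves \eqref{eq:short} for $n=1$.

In general, put $s_j=\sh_j-\sh_j\Delta_j\bot_j$. This operator kills spaces that are diagonal in direction $j$. In every other direction, both of its terms preserve diagonality and bounds on the support. So $s_j$ acts on $GW_n^{\bin}(\N)$ and on $G_n(\N)$. It is the identity on $GW_n^{\bin}(\N)$, by the case $n=1$ for the category $(B^q)^{n-1}\N$. Therefore $s_1\cdots s_n:GW_n^{\bin}(\N)\to G_n(\N)$ is a natural section. If $x\in G_n(\N)$ maps to zero, then $s_1\cdots s_nx=0$, so
\[ x=\sum_j(1-s_j)s_{j+1}\cdots s_nx . \]
This lies in the subgroup generated by the relations \eqref{eq:short}.
\end{proof}

As in \cite{KW20}, a natural section of bounded size has the following consequence.

\begin{corollary}
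For every family $(\N_\lambda)$ of idempotent complete exact form categories and every $n\geq0$, the map
\[ GW_n\Big(\prod_\lambda\N_\lambda\Big)\to\prod_\lambda GW_n(\N_\lambda) \]
is an isomorphism.
\end{corollary}

\begin{proof}
Every element of $GW_0$ is a difference of two spaces. By \eqref{eq:GW0}, $[X]=[X']$ holds exactly when
\[ X\perp S\perp P\perp H(L')\ \cong\ X'\perp S\perp P'\perp H(L) \]
for a space $S$ and spaces $P,P'$ with Lagrangians $L,L'$. All these data can be chosen factor by factor, which proves the case $n=0$. The categories of multicomplexes supported on $[-1,1]^n$ commute with products. So do finite sums and cokernels of abelian groups. Hence $G_n$ commutes with products, and so does its natural retract $GW_n$.
\end{proof}

\section{Grayson's relations in bounded length}

We now return to exact categories without forms, and fix $k\geq2$. Let $K_n^k(\N)$ be the Grothendieck group of the acyclic binary multicomplexes supported on $[0,k]^n$, modulo the diagonal ones. By \cite{Gra12} and \cite[Proposition~1.4]{HKT17}, the colimit over $k$ is $K_n(\N)$. Put
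\[ (e,c)=\begin{cases}(2k-2,\ 1)&k\text{ even},\\(k-1,\ 2)&k\text{ odd}.\end{cases} \]

We work with dg categories over $\Z$ up to Morita equivalence, and tensor products of these are derived. The bounded derived category $D(\N)$ is idempotent complete \cite{BS01} and has the same $K$-groups as $\N$. Give each variable $t_i$ the even homological degree $e$, take the zero differential, and write
\[ \N[t_1,\dots,t_r]:=D(\N)\otimes\Perf\Z[t_1,\dots,t_r]. \]
Let $N^rK_n(\N)\subset K_n(\N[t_1,\dots,t_r])$ be the intersection of the kernels of the $r$ maps $t_i\mapsto0$. It is a direct summand, and $N^0K_n=K_n$.

An object $P$ has \emph{finite projective dimension} if $\Ext^i(P,-)=0$ for large $i$. Every object has this property in the category of finitely generated projective modules over any ring, and in the category of vector bundles on a quasi-projective scheme over a field.

\begin{theorem}\label{thm:bounded}
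Suppose that every object of $\N$ has finite projective dimension. Then there is a natural isomorphism
\[ K_n^k(\N)\cong\bigoplus_{r=0}^n\big(N^rK_n(\N)\big)^{\oplus c^r\binom nr}, \]
and the kernel of $K_n^k(\N)\to K_n(\N)$ is the sum of the terms with $r\geq1$. In particular, for even $k$,
\[ K_n^k(\N)\cong K_n\big(\N[t_1,\dots,t_n]\big). \]
\end{theorem}

The proof uses two propositions, for which we need some notation. Let $\Lambda$ be the path algebra over $\Z$ of $k\rightrightarrows\cdots\rightrightarrows1\rightrightarrows0$, modulo $d^2=d'^2=0$. Its modules are the binary complexes supported on $[0,k]$. The projective module $F_j$ has a generator $g_j$ in degree $j$. Its basis consists of the elements $wg_j$, with $w$ an alternating word in $d,d'$ of length at most $j$.

For $1\leq j\leq k$, let $I_j$ be the diagonal complex $\Z\xrightarrow{1}\Z$ in degrees $j,j-1$. Inspecting the bases gives an exact sequence
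\begin{equation}\label{eq:Ij}
0\to F_{j-1}\to F_j\to I_j\to0,\qquad g_{j-1}\mapsto(d-d')g_j.
\end{equation}
Put $\LL=\Perf\Lambda$. Let $\T\subset\LL$ be the thick subcategory generated by $I_1,\dots,I_k$, and let $\QQ$ be the idempotent completion of $\LL/\T$. All the $F_j$ become isomorphic in $\QQ$. So $\QQ=\Perf\Gamma$ for a dg algebra $\Gamma$, with $F_0$ corresponding to the free module.

\begin{proposition}\label{prop:tensor}
If every object of $\N$ has finite projective dimension, then so does every object of $B^q_{[0,k]}\N$, and the tensor product induces an equivalence
\[ D(\N)\otimes\T\simeq D\big(B^q_{[0,k]}\N\big). \]
\end{proposition}

\begin{proposition}\label{prop:Gamma}
The dg algebra $\Gamma$ is connective, and $(\top,\bot)$ induces an isomorphism $H_0\Gamma\cong\Z\times\Z$. Let $\Gamma\simeq Q_0\oplus Q_1$ be the corresponding decomposition of the free module, and put $\Z_a=H_0Q_a$. There are exact triangles
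\[ Q_{a'}[k-1]\xrightarrow{\ u_a\ }Q_a\to\Z_a\qquad(a=0,1), \]
where $a'=a$ for odd $k$ and $a'=1-a$ for even $k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We use the universal localizing invariant $\mathcal U$ of dg categories \cite{CT11,CT12}. It is a symmetric monoidal functor to a stable category with unit $\one$. It sends Verdier quotient sequences to exact triangles and semiorthogonal decompositions to direct sums. It also satisfies $K_n(\mathcal C)=\Hom(\one[n],\mathcal U\mathcal C)$. Write $\mathcal U(\Z[t])=\one\oplus\nu$, where $\nu$ is the fiber of $t\mapsto0$.

The objects $F_0,\dots,F_k$ form a full exceptional collection. By \eqref{eq:Ij}, the classes of $F_0,I_1,\dots,I_k$ therefore give an isomorphism $\one^{k+1}\cong\mathcal U\LL$. Hence the $I_j$ define a split injection $\one^k\to\mathcal U\T$, whose cofiber $\omega$ lies in a triangle
\[ \omega\to\one\xrightarrow{[\Gamma]}\mathcal U\QQ. \]
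By Proposition~\ref{prop:tensor} and induction, the derived category of $(B^q_{[0,k]})^n\N$ is $D(\N)\otimes\T^{\otimes n}$. A multicomplex that is diagonal in some direction has a filtration with quotients $Z\otimes I_j$ in that direction, given by its cycles. The subgroup of diagonal classes is thus the image of the $n$ copies of $\one^k\to\mathcal U\T$, and
\begin{equation}\label{eq:omega}
K_n^k(\N)\cong\Hom\big(\one,\ \mathcal UD(\N)\otimes\omega^{\otimes n}\big).
\end{equation}

By Proposition~\ref{prop:Gamma}, the composable words in $u_0,u_1$ form a basis of $H_*\Gamma$. So the endomorphism algebra of $Q_a$ has homology $\Z[t]$ with $|t|=e$. It is quasi-isomorphic to $\Z[t]$, because the latter is the free dg algebra on a cycle.

If $k$ is odd, then $Q_0$ and $Q_1$ are mutually orthogonal. So $\mathcal U\QQ\cong(\one\oplus\nu)^2$, and $[\Gamma]$ is the diagonal map to $\one^2$.

If $k$ is even, then $\Z_1=\cone(u_1)$ is perfect. We have $\RHom(Q_0,\Z_1)=0$ and $\RHom(Q_1,\Z_1)=\Z$, and hence $\RHom(\Z_1,\Z_1)=\Z$. Thus $Q_0$ and $\Z_1$ give a semiorthogonal decomposition, and $\mathcal U\QQ\cong(\one\oplus\nu)\oplus\one$. Since $k-1$ is odd, $[\Z_1]=[Q_0]+[Q_1]=[\Gamma]$. So $[\Gamma]$ is the inclusion of the last summand.

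In both cases
\[ \omega\cong(\one\oplus\nu^{\oplus c})[-1]. \]
Substituting this in \eqref{eq:omega} gives the stated decomposition.

It remains to identify the kernel. The projection $\omega\to\one[-1]$ is induced by $(\top,\bot):\QQ\to\Perf(\Z\times\Z)$, so these projections are compatible as $k$ grows. Since $H_i\Gamma=0$ for $0<i<k-1$, the colimit of the categories $\QQ$ is $\Perf(\Z\times\Z)$. As $K$-theory commutes with filtered colimits, the projections to the term $r=0$ induce an isomorphism on $\operatorname{colim}_kK_n^k(\N)$. The kernel of the map to this colimit is therefore the sum of the other terms.
\end{proof}

The functors $T_j$ in the next proof are explicit forms of the twist functors of \cite{ST01}. The use of twists to prove generation comes from \cite{Sei08}.

\begin{proof}[Proof of Proposition~\ref{prop:tensor}]
Let $\E$ be the category of all binary complexes in $\N$ supported on $[0,k]$, and let $\A\subset\E$ consist of the acyclic ones. Let $\I\subset D(\A)$ be the thick subcategory generated by the objects $P\otimes I_j$ with $P\in\N$.

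\emph{Step 1: the category $D(\E)$.} The exact functor $P\mapsto P\otimes F_j$ is left adjoint to the exact functor $Y\mapsto Y_j$, so
\begin{equation}\label{eq:adj}
\RHom_\E(P\otimes F_j,Y)\simeq\RHom_\N(P,Y_j).
\end{equation}
The objects $P\otimes F_j$ generate $D(\E)$, by the naive filtration and induction on $j$. It follows from \eqref{eq:adj} that $D(\N)\otimes\LL\simeq D(\E)$, and that every object of $\E$ has finite projective dimension.

\emph{Step 2: for $A\in\A$, the maps $\Ext^i_\A(P\otimes I_j,A)\to\Ext^i_\E(P\otimes I_j,A)$ are bijective.} This is clear for $i\leq1$, because $\A$ is closed under extensions. We claim that for $i\geq2$, each class on either side is killed by some admissible epimorphism $P'\to P$.

For $\E$, this follows from the exact sequence
\[ \Ext^{i-1}_\N(P,A_{j-1})\to\Ext^i_\E(P\otimes I_j,A)\to\Ext^i_\N(P,A_j) \]
given by \eqref{eq:Ij} and \eqref{eq:adj}. For $\A$, each class is a Yoneda product starting with a class of degree two, so it suffices to treat $i=2$. A product of two extensions vanishes exactly when one of them lifts along the epimorphism of the other. This is a condition on $\Ext^1$. Hence $\Ext^2_\A\to\Ext^2_\E$ is injective, and the claim follows. Dimension shifting along the kernel of $P'\to P$ now proves bijectivity by induction on $i$.

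\emph{Step 3: let $X$ be a bounded complex in $\A$ which vanishes below homological degree $m$. There is a morphism $X\to X'$ in $D(\A)$ with cone in $\I$, where $X'$ vanishes below degree $m+1$.}

Fix $j$. For a binary complex $Y$, define $\tilde Y$ by changing two terms:
\[ \tilde Y_j=Y_j\oplus Y_{j-1},\qquad \tilde Y_{j-1}=Y_{j-1}\oplus Y_{j-1}. \]
The differentials into $\tilde Y_j$ land in $Y_j$ as before. The differentials out of the two new terms are
\begin{align*}
d(x,z)&=(dx,\ dx-z), & d(u,v)&=du,\\
d'(x,z)&=(d'x+z,\ d'x), & d'(u,v)&=d'v.
\end{align*}
The maps $x\mapsto(x,0)$ and $u\mapsto(u,u)$ give a natural exact sequence
\[ Y\rightarrowtail\tilde Y\twoheadrightarrow Y_{j-1}\otimes I_j. \]
There is also a natural morphism $Y_j\otimes I_j\to\tilde Y$. It is $x\mapsto(x,dx-d'x)$ in degree $j$ and $x\mapsto(dx,d'x)$ in degree $j-1$.

Apply this morphism to every term of $X$, and let $T_jX$ be the mapping cone. It is a complex in $\A$ which vanishes below degree $m$, and the inclusion $X\to T_jX$ has cone in $\I$.

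Over the ambient abelian category of $\N$, define a right exact functor
\[ R_jY=\coker(Y_j\otimes I_j\to\tilde Y). \]
Then $H_m(T_jX)=R_j(H_mX)$. The terms of $R_jY$ are those of $Y$, except for
\[ (R_jY)_j\cong Y_{j-1},\qquad (R_jY)_{j-1}=\coker\big((d,d'):Y_j\to Y_{j-1}^2\big). \]
In particular, if $Y$ vanishes below degree $j$, then $R_jY$ vanishes below degree $j+1$.

Now let $Y\in\A$. The functor $R_2$ is defined because $k\geq2$. The map $(d,d'):(R_2Y)_1\to Y_0^2$ is induced by the epimorphism $d\oplus d':Y_1^2\to Y_0^2$. Hence $R_1R_2Y$ vanishes in degree zero, and so
\[ (R_k\cdots R_2R_1)R_1R_2Y=0. \]
By right exactness the same holds for quotients of objects of $\A$, such as $H_mX$. The lowest differential of $(T_k\cdots T_2T_1)T_1T_2X$ is therefore an epimorphism. Its kernel lies in $\A$, so truncation gives the required $X'$.

\emph{Step 4: conclusion.} Let $A,A'\in\A$. By Step~3, for every $m$ there is a triangle $V\to A\to X$ with $V\in\I$ and $X$ vanishing below degree $m$. For $i<m-1$ we then have
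\[ \Hom(A,A'[i])\cong\Hom(V,A'[i]), \]
both in $D(\A)$ and in $D(\E)$. By Step~2, $D(\A)\to D(\E)$ is fully faithful. So $A$ has finite projective dimension in $\A$. For large $m$ the map $A\to X$ is then zero, and $A$ is a summand of $V$. Hence $D(\A)=\I$, which Step~1 identifies with $D(\N)\otimes\T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
By \eqref{eq:Ij}, the matrix algebra $M_{k+1}(\Gamma)$ is the derived localization of $\Lambda$ at the maps $d-d'$. Such a localization is connective, its $H_0$ is the ordinary universal localization, and restriction of its dg modules to $\Lambda$ is fully faithful on derived categories \cite{NR04,Dwy06}.

Identify the $k+1$ vertices by means of the isomorphisms $d-d'$. The arrows $d$ and $d'$ leaving vertex $j$ become elements $\epsilon_j$ and $\epsilon_j-1$. The ring $S:=H_0\Gamma$ is generated by the $\epsilon_j$, subject to
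\[ \epsilon_j\epsilon_{j+1}=0=(\epsilon_j-1)(\epsilon_{j+1}-1),\qquad 1\leq j<k. \]
Since $k\geq2$, this says that each $\epsilon_j$ is idempotent and $\epsilon_{j+1}=1-\epsilon_j$. So $S\cong\Z\times\Z$. The map $g_0\mapsto dg_1$ is zero on top homology, and $g_0\mapsto d'g_1$ is zero on bottom homology. Hence $(\top,\bot)$ sends $\epsilon_1$ to $(0,1)$, which proves the first assertion.

Let $\Z_a=S(1-\epsilon_k)$. As a $\Lambda$-module it is the quotient of $F_k$ by the submodule generated by $dg_k$. It has the projective resolution
\[ 0\to F_0\to F_1\to\cdots\to F_k,\qquad g_{j-1}\mapsto dg_j. \]
Indeed, at each inner term both image and kernel are spanned by the words ending in $d$. By full faithfulness, $S\otimes^L_\Gamma\Z_a$ is computed from this resolution. It is the complex
\[ S\xrightarrow{\ \epsilon_1\ }S\xrightarrow{\ \epsilon_2\ }\cdots\xrightarrow{\ \epsilon_k\ }S. \]
Its homology is $\Z_a$ in degree $0$, is $S(1-\epsilon_1)=\Z_{a'}$ in degree $k$, and is zero elsewhere. Interchanging $d$ and $d'$ gives the same result for the other value of $a$.

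Let $J_a$ be the fiber of $Q_a\to\Z_a$. It follows that $S\otimes^L_\Gamma J_a\simeq\Z_{a'}[k-1]$. A bounded below $\Gamma$-module $J$ has the same lowest nonzero homology group as $S\otimes^L_\Gamma J$. So the lowest homology of $J_a$ is $\Z_{a'}$ in degree $k-1$, and a generator defines a map $Q_{a'}[k-1]\to J_a$. Its cone is bounded below and is killed by $S\otimes^L_\Gamma-$, hence is zero.
\end{proof}

A polynomial generator of degree two also occurs in Land and Tamme's study of the $K$-theory of the coordinate axes \cite{LT23}. In our setting, the degree of $t$ determines where Grayson's relations first fall short.

\begin{corollary}\label{cor:range}
Let $k\geq2$ and $n\geq1$.
\begin{enumerate}
\item[(a)] For any ring $R$, the map $K_n^k(R)\to K_n(R)$ is an isomorphism if $n\leq e$. If $n=e+1$, its kernel is $(R/[R,R])^{\oplus cn}$, where $[R,R]$ is the additive span of the commutators.
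\item[(b)] For vector bundles on a quasi-projective scheme $X$ of dimension $m$ over a field, the map $K_n^k(X)\to K_n(X)$ is an isomorphism if $n+m\leq e$. If $n+m=e+1$, its kernel is $H^m(X,\mathcal O_X)^{\oplus cn}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lowest homology of the fiber of $R[t_1,\dots,t_r]\to R$ is $R^r$, in degree $e$. By \cite[Proposition~1.2]{Wal78}, the relative $K$-groups vanish in degrees at most $e$, and the group in degree $e+1$ is naturally
\[ HH_0(R;R^r)=(R/[R,R])^r. \]
So for $r\geq1$ and $n\leq e+1$, the only group $N^rK_n(R)$ that can be nonzero is $N^1K_{e+1}(R)=R/[R,R]$. This proves (a).

The relative groups also vanish in negative degrees \cite[Theorem~9.53]{BGT13}. The nonconnective spectra $N^rK$ are localizing invariants, so they satisfy Zariski descent \cite{TT90}. For $r\geq1$, their only nonzero homotopy sheaf in degrees at most $e+1$ is $\mathcal O_X$, occurring for $r=1$ in degree $e+1$. Since $X$ has cohomological dimension at most $m$, the descent spectral sequence gives (b).
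\end{proof}

For example, $K_3^2(R)\cong K_3(R)\oplus R^3$ for every commutative ring $R$. If $X$ is a complex abelian variety of dimension $e$, then $K_1^k(X)\cong K_1(X)\oplus\mathbb C^c$. So the ladder relations of \cite{KKW20,Koc26} cannot be omitted for any $k$. Taking $k=2$ and passing to $\mathcal H\N$ shows that the relation \eqref{eq:short} cannot be omitted from Theorem~\ref{thm:short} either.

\end{document}
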